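\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Spectral instability for higher order and fractional\\ anharmonic oscillators, uniformly in the angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

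\begin{document}
\maketitle

\begin{abstract}
We determine the growth of the instability indices (the norms of the spectral projections) of
\[
\CA(a,b,\theta)=|D|^a+e^{i\theta}|x|^b
\]
on $L^2(\R)$, for all real $a,b>0$ and all $|\theta|<\pi$. For fixed $\theta\ne0$ they grow like $n^{-1/2}e^{cn}$, with explicit constants. The complete expansion in powers of $1/n$, proved by Henry for $a=2$, $b=2k$, holds if and only if $a$ and $b$ are both even integers. We also obtain an asymptotic formula which is uniform on the whole interval of angles, with transition regimes at $\theta=0$ and $|\theta|=\pi$.
\end{abstract}

\noindent\textbf{MSC Classification:} 34E20, 34L10, 35P05, 35S05.

\section{Introduction}
An eigenvalue of a non-selfadjoint operator may move much farther than the size of the perturbation which displaces it. For an algebraically simple eigenvalue, the first order amplification factor is the norm of the spectral projection, called the \emph{instability index} \cite{AslDav,Dav2}. It equals $1$ in the selfadjoint case, and it stays bounded if the eigenfunctions form a basis.

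We consider the anharmonic oscillators
\[
\CA(a,b,\theta)=|D|^a+e^{i\theta}|x|^b,\qquad D=-i\,d/dx,\quad a,b>0,\quad|\theta|<\pi .
\]
They are defined by their forms on $\{f\in H^{a/2}(\R):|x|^{b/2}f\in L^2\}$, which are closed and sectorial after multiplication by $e^{-i\theta/2}$. The resolvent is compact. The eigenvalues are $\lambda_n=e^{ia\theta/(a+b)}E_n$, where $E_0\le E_1\le\dots$ are those of $\CA(a,b,0)$. We shall see that they are simple for large $n$. We then write $\kappa_n(\theta)$ for the instability index, which is even in $\theta$.

The earlier results known to us concern $a=2$ and a fixed angle. Davies \cite{Dav2} proved that $\kappa_n$ has no polynomial bound. Davies and Kuijlaars \cite{DavKui} found its exponential rate for $b=2$; see also \cite[Appendix B]{KSTV}. Henry \cite{Hen2} proved that, for $b=2k$ and $0<|\theta|<(k+1)\pi/2k$,
\begin{equation}\label{henry}
\kappa_n(\theta)\sim \mathrm{const}\cdot n^{-1/2}e^{cn}\Big(1+\sum_{j\ge1}C_jn^{-j}\Big),
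\end{equation}
and he treated $b=1$ with Airy functions in \cite{Hen1}. Mityagin and Siegl \cite{MS} recently obtained exponential growth along a subsequence for $b>2/3$ and $\theta=\pi/2$. Other second order operators are studied in \cite{Hen3,MSV}.

Our aim is to remove two restrictions. First, the order $a$ is arbitrary, so the operator may be of higher order or nonlocal. The theory of second order equations on which \cite{Hen2} rests is then unavailable. Second, the angle may depend on $n$ in any way. This part is new also for the operators of \cite{Hen2}.

We need some notation. Put
\[
\mu=\frac1a+\frac1b,\qquad B=\frac{\Gamma(1/a)\Gamma(1/b)}{\Gamma(\mu)},\qquad
\nu_n=\frac{2B}{\pi(a+b)}E_n^\mu .
\]
For $0<\theta<\pi$ we always write $\alpha=\theta/(a+b)$, and we set
\begin{gather*}
x_\alpha=\Big(\frac{\sin a\alpha}{\sin\theta}\Big)^{1/b},\qquad
\xi_\alpha=\Big(\frac{\sin b\alpha}{\sin\theta}\Big)^{1/a},\qquad s(\theta)=x_\alpha\xi_\alpha,\\
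c(\theta)=\frac\pi B\int_0^\theta s(t)\,dt,\qquad
K(\theta)=\Big(\frac{s(\theta)\sin\theta}{2\mu B\sin a\alpha\,\sin b\alpha}\Big)^{1/2}.
\end{gather*}
The limits of $x_\alpha,\xi_\alpha,s(\theta)$ at $\theta=0$ are denoted by $x_0,\xi_0,s_0$. Finally, let
\[
\tau_{a,b}=\frac{\Gamma(b+1)\sin(\pi b/2)}{\pi a}\Big(\frac{B}{\pi(a+b)}\Big)^b .
\]
This number vanishes exactly when $b$ is an even integer.

\begin{theorem}\label{main}
Let $a,b>0$. Let $\gamma>0$ be such that each of $a,b$ is an even integer or is at least $\gamma$. Then $\lambda_n$ is simple for large $n$, $\nu_n=n+\frac12+o(1)$, and the following hold locally uniformly in $\theta\in(0,\pi)$.
\begin{enumerate}
\item[(i)] There are real numbers $C_j(\theta)$ such that
\begin{multline*}
\kappa_n(\theta)=\frac{K(\theta)}{\sqrt n}\,e^{c(\theta)(n+1/2)}\Big(1+\sum_{1\le j\le\gamma}\frac{C_j(\theta)}{n^j}\\
-(-1)^nc(\theta)\Big(\frac{\tau_{a,b}}{n^b}+\frac{\tau_{b,a}}{n^a}\Big)+o(n^{-\gamma})\Big).
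\end{multline*}
In particular, a complete expansion \eqref{henry} holds if and only if $a$ and $b$ are both even integers.
\item[(ii)] There are a sequence $Z_n\to1$, independent of $\theta$, and real numbers $\tilde C_j(\theta)$ such that, to all orders,
\[
\kappa_n(\theta)\sim Z_n\frac{K(\theta)}{\sqrt{\nu_n}}\,e^{c(\theta)\nu_n}\Big(1+\sum_{j\ge1}\tilde C_j(\theta)\nu_n^{-j}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $(a,b)=(2,2k)$, formula \eqref{max} below identifies $c(\theta)$ with the rate of \cite{Hen2}. For $(a,b)=(2,1)$, part (i) shows that the expansion of \cite{Hen1} has to be read separately for even and odd $n$. The sequences $Z_n$ and $\nu_n$ depend only on the selfadjoint operator. When an exponent is not an even integer, we do not expand them beyond the order of the first alternating term.
\end{remark}

To reach the ends of the interval of angles, we introduce
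\begin{gather*}
\CL(t)=\frac1B\int_0^1\cosh\big(t\,y^{1/b}(1-y)^{1/a}\big)\,y^{1/b-1}(1-y)^{1/a-1}dy,\\
\CJ(\Lambda)=\int_0^\infty y^{\mu-2}e^{-\Lambda G(y)}dy,\qquad G(y)=\int_1^y(t-1)t^{\mu-2}dt,\\
\CT_0(t)=B\Big(\frac{2t}{\pi(a+b)s_0}\Big)^{1/2}e^{-s_0t}\CL(t),\qquad
\CT_\pi(\Lambda)=\Big(\frac\Lambda{2\pi}\Big)^{1/2}\CJ(\Lambda).
\end{gather*}
By Laplace's method, $\CT_0$ and $\CT_\pi$ tend to $1$ at $+\infty$.

\begin{theorem}\label{uniform}
Let $a,b>0$. As $n\to\infty$, uniformly for $0<\theta<\pi$,
\[
\kappa_n(\theta)=(1+o(1))\,\frac{K(\theta)}{\sqrt{\nu_n}}\,e^{c(\theta)\nu_n}\,\CT_0(t)\,\CT_\pi(\Lambda),
\]
where $t=\pi\nu_n\theta/B$ and $\Lambda=\pi\mu\nu_ns(\theta)(\pi-\theta)/B$. In particular:
\begin{enumerate}
\item[(i)] if $\pi n\theta_n/B\to t_*\in[0,\infty)$, then $\kappa_n(\theta_n)\to\CL(t_*)$;
\item[(ii)] if $\mu\ge1$, then $\kappa_n(\theta)\to\infty$ as $\theta\to\pi$, for each large $n$;
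\item[(iii)] if $\mu<1$, then $c(\pi)<\infty$ and
\[
\sup_{|\theta|<\pi}\kappa_n(\theta)=(1+o(1))\,\frac{e^{c(\pi)(n+1/2)}}{2\pi\mu\sin\big(\frac{\pi a}{a+b}\big)\,n}.
\]
\end{enumerate}
\end{theorem}

Case (iii) contains $-d^2/dx^2+e^{i\theta}x^{2k}$ for $k\ge2$. The prefactor there is $n^{-1}$ instead of $n^{-1/2}$.

As in \cite{DavKui,Hen2}, these estimates decide when the semigroup can be expanded along the spectral projections $\Pi_\lambda$.

\begin{corollary}\label{semi}
Let $0<\theta<\pi/2$ and $t>0$. The series $\sum_\lambda e^{-t\lambda}\Pi_\lambda$ converges normally if and only if either $\mu<1$, or $\mu=1$ and $t>2Bc(\theta)/(\pi(a+b)\cos a\alpha)$. Its sum is then $e^{-t\CA(a,b,\theta)}$.
\end{corollary}

Like \cite{Hen2}, we start from an analytic dilation and end with Laplace's method. In between, we never solve the equation globally. Up to parity, the eigenfunction concentrates at the point $(x_\alpha,\xi_\alpha)$ of phase space. There it is a multiple of a local WKB state of the kind used in \cite{Dav1}. We show that the multiple is almost independent of $\alpha$, so that it can be computed in the selfadjoint case.

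Section \ref{sec2} contains the proofs of the theorems, and Section \ref{sec3} that of the corollary.

\section{Instability of generalized anharmonic oscillators}\label{sec2}
We use the standard semiclassical calculus and semiclassical measures \cite[Chapters 4 and 5]{Zw}. The left quantization is denoted by $\Op$, and $\check f(t)=(2\pi)^{-1}\int e^{it\xi}f(\xi)d\xi$.

\subsection{Analytic dilation and elliptic estimates}
Put
\[
h=E_n^{-\mu}=\frac{2B}{\pi(a+b)\nu_n},\qquad X=|x|^b,\qquad Y=|hD|^a .
\]
After rescaling, an eigenfunction for $E_n$ solves $(Y+X)\psi=\psi$. We choose $\psi$ real and normalized, with $\psi(-x)=(-1)^\sigma\psi(x)$, $\sigma\in\{0,1\}$.

Let $S=xhD-ih/2$, so that $U(t)=e^{itS/h}$ acts by $U(t)f(x)=e^{t/2}f(e^tx)$. Up to a scalar factor, the operators $P(t)=e^{-at}Y+e^{bt}X$, $|\Im t|<\pi/(a+b)$, form a holomorphic family of type (B) with compact resolvent \cite{Kato}. For real $t'$ we have $U(t')P(t)U(-t')=P(t+t')$. By the argument of Aguilar and Combes \cite{AgCo}, the eigenvalues do not depend on $t$, and the spectral projection $\Pi(t)$ for the eigenvalue $1$ is holomorphic. This gives the formula for $\lambda_n$.

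Choose an entire vector $f$ for $S$ with $\Pi(0)f=\psi$. Then $\Pi(t)U(t)f$ continues $U(t)\psi$ holomorphically to the strip. Hence $u_\alpha=e^{\alpha S/h}\psi$ is well defined for $|\alpha|<\pi/(a+b)$. It has the parity of $\psi$, and
\[
P_\alpha u_\alpha=u_\alpha,\qquad P_\alpha=e^{ia\alpha}Y+e^{-ib\alpha}X,\qquad u_{-\alpha}=\overline{u_\alpha}.
\]
If $E_n$ is simple, analytic continuation gives $\Pi(-i\alpha)=\langle\cdot,u_{-\alpha}\rangle u_\alpha$. Since $P_\alpha$ is unitarily equivalent to a multiple of $\CA(a,b,-\theta)$,
\begin{equation}\label{kappa}
\kappa_n(\theta)=\|u_\alpha\|^2=\int e^{2\alpha s/h}\,d\mathfrak s_h(s),
\end{equation}
where $\mathfrak s_h$ is the spectral measure of $S$ in the state $\psi$. Thus $\kappa_n$ is even and convex, hence increasing on $[0,\pi)$. From now on $\alpha\ge0$.

Let $P_\alpha(x,\xi)$ be the symbol of $P_\alpha$, and put
\[
\mathbf m=\langle\xi\rangle^a+\langle x\rangle^b,\qquad \Sigma=\{|\xi|^a+|x|^b=1\}.
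\]

\begin{lemma}\label{ell}
Let $g$ range over a bounded subset of $S(1)$, with $|P_\alpha(x,\xi)-1|\ge\mathbf m/C$ on $\operatorname{supp}(1-g)$. Then $\|(1-\Op g)u_\alpha\|/\|u_\alpha\|$ is
\begin{enumerate}
\item[(a)] $o(1)$, uniformly in $\alpha$;
\item[(b)] $O(h^\infty)$, uniformly in $\alpha$, if $g$ vanishes within a fixed distance of the two axes;
\item[(c)] $O(h^\gamma)$, if $\alpha=0$ and $g$ is a fixed function in $C_c^\infty$.
\end{enumerate}
Moreover $\|X\psi\|=O(1)$.
\end{lemma}

\begin{proof}
Take $\chi_0\in C_c^\infty((-1,1);[0,1])$ equal to $1$ near $0$. For small $\delta_1>0$ set
\[
T=e^{ia\alpha}\chi_0(hD/\delta_1)Y+e^{-ib\alpha}\chi_0(x/\delta_1)X,\qquad\|T\|\le\delta_1^a+\delta_1^b .
\]
The symbol of $P_\alpha-T-1$ lies in $S(\mathbf m)$ and is elliptic on $\operatorname{supp}(1-g)$. So there is $Q$ with $Q(P_\alpha-T-1)=1-\Op g+O(h^\infty)$. For $h\le h(\delta_1)$ we have $\|Q\|\le C$, with $C$ independent of $\delta_1$. Therefore
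\begin{equation}\label{param}
\|(1-\Op g)f\|\le C\|(P_\alpha-1)f\|+C\|Tf\|+O(h^\infty)\|f\|.
\end{equation}
Taking $f=u_\alpha$ gives (a). In case (b), $T\Op g=O(h^\infty)$ for small $\delta_1$, so the term containing $T$ is absorbed by the left side. The bound on $X\psi$ holds because $P_0-T+1$ is elliptic in $S(\mathbf m)$ and maps $\psi$ to $(2-T)\psi$.

For (c), choose $g_1$ equal to $1$ near $\Sigma$ and supported in the interior of $\{g=1\}$. Apply \eqref{param}, with $g_1$ in place of $g$, to $f=(1-\Op g)\psi$. After absorption,
\[
\|f\|\le C\|[P_0,\Op g]\psi\|+O(h^\infty).
\]
By the choice of $\gamma$, the Taylor polynomial of $|y|^b$ at $x$, with terms of degree $j<\gamma$, has remainder $O(|x-y|^\gamma\langle x-y\rangle^b)$ when $x$ or $y$ is bounded. By Schur's test, $[X,\Op g]$ equals, up to $O(h^\gamma)$, a linear combination of the operators $h^j(\partial^j|x|^b)\Op(\partial_\xi^jg)$, $1\le j<\gamma$. The same argument applies to $[Y,\Op g]$ after a Fourier transform. Hence $\|f\|\le Ch\|(1-\Op g_1)\psi\|+Ch^\gamma$, and (c) follows by iteration.
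\end{proof}

\subsection{Local asymptotics of the eigenfunctions}
On $\{|\arg z|<\pi/b\}\setminus[1,\infty)$, a simply connected part of the Riemann surface of the logarithm, define
\[
p(z)=(1-z^b)^{1/a},\qquad\phi(z)=\int_0^zp,\qquad\beta=\frac{z^b}{1-z^b},\qquad\varepsilon=\frac h{zp(z)} .
\]
Powers of $p$ use the principal logarithm of $1-z^b$. Note that $\phi(1)=B/(a+b)$, so $\nu_n=2\phi(1)/\pi h$. For $x>0$ we take $z=e^{-i\alpha}x$ and put $r=|p(z)|$, $\omega=a^{-1}\arg(1-z^b)-\alpha$. Then
\begin{equation}\label{romega}
e^{-i\alpha}p(z)=re^{i\omega},\qquad r^ae^{ia\omega}=e^{-ia\alpha}-x^be^{-i\theta}.
\end{equation}
At $x=x_\alpha$ we have $\omega=0$ and $r=\xi_\alpha$.

Fix $0<\delta<\min(1/8,1/a)$ such that $1$ is the only zero of $\eta^a-1$ in the disc $|\eta-1|<4\delta$. Fix $\chi\in C_c^\infty((1-2\delta,1+2\delta);[0,1])$ equal to $1$ on $[1-\delta,1+\delta]$.

We reduce the equation to first order by Weierstrass division. Let $q_0=(\eta-1)/(\eta^a-1)$. For $m\ge1$ define $q_m(\eta,\beta)$, holomorphic in the disc, and $d_m(\beta)$ by
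\begin{equation}\label{rec}
(\eta^a-1)q_m+\beta\sum_{j=1}^m\binom bj(-i\partial_\eta)^jq_{m-j}=-d_m .
\end{equation}
Here $d_m$ is determined by setting $\eta=1$. Both $q_m$ and $d_m$ are polynomials in $\beta$ without constant term, and the coefficient of $\beta$ in $d_m$ contains the factor $\binom bm$. Put $k_0=p$ and $k_m=p\,(zp)^{-m}d_m(\beta)$. Since $q_0'(1)=(1-a)/2a$, we find $k_1=i(a-1)p'/2p$.

Fix an integer $N$, large in terms of $a,b,\gamma$, and define
\[
W(z)=p^{\frac{1-a}2}\exp\Big(\frac ih\phi(z)+i\sum_{m=2}^{N-1}h^{m-1}\int_{x_0}^zk_m\Big),\qquad w_\alpha(x)=e^{-i\alpha/2}W(e^{-i\alpha}x).
\]
With $k=\sum_{m<N}h^mk_m$ we have
\begin{equation}\label{eqw}
xhD_xw_\alpha=zk\,w_\alpha,\qquad h\partial_\alpha w_\alpha=(zk-ih/2)w_\alpha .
\end{equation}
For $f\in C_c^\infty(0,\infty)$, introduce the following functions of $(x,\alpha)$:
\[
\{f\}=\int\check f(t)\,u_\alpha(x-ht/r)\,dt,\qquad\CM=\int\langle t\rangle^{-2}|u_\alpha(x-ht/r)|\,dt .
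\]
Thus $\{f\}$ is the value at $x$ of $f(hD/r)u_\alpha$, with $r$ frozen. Also $\CM\le C(r/h)^{1/2}\|u_\alpha\|$. We set
\[
v_\alpha=\{\chi\},\qquad F(x,\alpha)=v_\alpha(x)/w_\alpha(x).
\]

\begin{lemma}\label{wkb}
Suppose that $|\omega|\le\delta$ and that $\beta,\varepsilon$ stay bounded. Put $\CE=|\beta||\varepsilon|^N\CM$. Then $\{f\}=O(\CE)$ for $f$ in a bounded subset of $C_c^\infty((0,\infty)\setminus\{1\})$, and
\begin{equation}\label{gradF}
|x\partial_xF|+|\partial_\alpha F|\le C\,\CE/|\varepsilon w_\alpha| .
\end{equation}
If $b$ is an even integer and $\alpha=0$, then the $k_m$ are smooth on $(-1,1)$. On compact subsets of this interval, $h\partial_xF$ and these $\{f\}$ are $O(h^N\CM)$.
\end{lemma}

\begin{proof}
Write $\eta=e^{-i\omega}\xi$, so that $\varepsilon\partial_\eta=|\varepsilon|\partial_\xi$. Apply $f(hD/r)$ to the equation, evaluate at $x$, and divide by $1-z^b$. This gives
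\[
\{(\eta^a-1)f\}+\beta\int\check f(t)\Big(\big|1-|\varepsilon|t\big|^b-1\Big)u_\alpha(x-ht/r)\,dt=0 .
\]
For all real $y$ we have $|1-y|^b=\sum_{j<N}\binom bj(-y)^j+O(|y|^N\langle y\rangle^b)$. Multiplying $\check f$ by $t$ amounts to applying $i\partial_\xi$ to $f$. Hence
\[
\{Lf\}=O(\CE),\qquad L=\eta^a-1+\beta\sum_{j=1}^{N-1}\binom bj(-i\varepsilon\partial_\eta)^j .
\]
Suppose $f$ vanishes near $1$. Since $|\eta^a-1|\ge|\xi^a-1|$, repeated division by $\eta^a-1$ gives $f=Lf_1+O(\beta\varepsilon^N)$ in $C_c^\infty$, with $f_1$ bounded. This proves the first assertion.

Now apply $L$ to $\chi\sum_{m<N}\varepsilon^mq_m$. The terms with derivatives of $\chi$ contribute $O(\CE)$ by the first assertion. By \eqref{rec},
\[
\{\eta\chi\}=\Big(1+\sum_{m=1}^{N-1}\varepsilon^md_m\Big)v_\alpha+O(\CE),
\quad\text{that is,}\quad xr\{\xi\chi\}=zk\,v_\alpha+O(xr\CE).
\]
We have $h\partial_\alpha u_\alpha=Su_\alpha$, and $x\partial_x\log r$ and $\partial_\alpha\log r$ are $O(\beta)$. Differentiating $v_\alpha$ therefore gives
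\begin{align*}
xhD_xv_\alpha&=xr\{\xi\chi\}+O(h)\{\xi\chi'\},\\
h\partial_\alpha v_\alpha&=xr\{\xi\chi\}-\tfrac{ih}2v_\alpha+O(h)\{\xi\chi'\}.
\end{align*}
So $v_\alpha$ satisfies \eqref{eqw} up to $O(xr\CE)$. Since $xr=h/|\varepsilon|$, we obtain \eqref{gradF}.

If $b$ is even, Taylor's formula terminates. The coefficients $\beta\varepsilon^j=h^jx^{b-j}p^{-a-j}$, $1\le j\le b$, are then $h^j$ times smooth functions on $(-1,1)$. The same argument applies there, with $h$ as the expansion parameter.
\end{proof}

\subsection{Estimates in the selfadjoint case}
Here $\alpha=0$. Let $A=F(x_0,0)$, which does not depend on $N$. By Lemma \ref{wkb},
\begin{equation}\label{real}
v_0=AW+O(h^{N-2})\quad\text{on compact subsets of }(0,1).
\end{equation}
We write $\wp(h)$ for a polynomial without constant term whose coefficients do not depend on $n$ or $\sigma$. It may change from one formula to the next. The curve $\Sigma$ carries the measure
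\[
d\mathfrak l=|\xi|^{1-a}|dx|=\frac ab|x|^{1-b}|d\xi|,\qquad\mathfrak l(\Sigma)=4B/b .
\]
Put $t_{a,b}=2^{-b-1}a^{-1}\Gamma(b+1)\sin(\pi b/2)$.

\begin{proposition}\label{sa}
The eigenvalue $E_n$ is simple for large $n$. The semiclassical measure of $\psi$ is $(b/4B)\mathfrak l$, and
\begin{gather}
Z_n:=\frac{4B}b|A|^2=1+\wp(h)+o(h^\gamma),\label{Z}\\
\nu_n=n+\frac12+\wp(h)-(-1)^n\frac2\pi\big(t_{a,b}h^b+t_{b,a}h^a\big)+o(h^\gamma).\label{BS}
\end{gather}
\end{proposition}

For even exponents, eigenvalue expansions of this kind are due to Helffer and Robert \cite{HelRob}. For fractional oscillators, the leading Bohr--Sommerfeld rule was used formally by Laskin \cite{Las}.

\begin{proof}
Let $\mathcal F_h$ be the unitary semiclassical Fourier transform. The real function $\tilde\psi=i^\sigma\mathcal F_h\psi$ solves the equation with $a$ and $b$ exchanged. We mark the objects attached to it with a tilde. Fix $\ell<\min(x_0,\xi_0)$ so small that $p,\tilde p\ge1-\delta/2$ on $[0,\ell]$. Put $\psi_+=\chi(hD)\psi$. Then $\psi_+(-x)=(-1)^\sigma\overline{\psi_+(x)}$, and so
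\[
A_0:=\psi_+(0)\in i^\sigma\R .
\]

\emph{Step 1: a bound near $x=0$.} We use an $L^1$ variant of the norm of Agmon and H\"ormander \cite{AgHo}:
\[
[f]=\sup_{R\ge h}\frac1R\int_{-R}^R|f|,\qquad M=[\psi]<\infty .
\]
On $[h,x_0]$ a dyadic decomposition gives $\CM\le CMx/h$. There we also have $\beta=O(x^b)$, $\varepsilon\asymp h/x$ and $k_m=O(x^{b-m})$ for $m\ge1$. In particular
\begin{equation}\label{crude}
W=p^{(1-a)/2}e^{i\phi/h}(1+o(1))\quad\text{on }[h,x_0].
\end{equation}
Integrate \eqref{gradF} from $x_0$, and use the first assertion of Lemma \ref{wkb} for $f(\xi)=\chi(p(x)\xi)-\chi(\xi)$. Since $N\ge b+4$, we get
\begin{equation}\label{outer}
\psi_+(x)=AW(x)+O\big(Mh^b(h/x)^2\big),\qquad h\le x\le\ell .
\end{equation}
As $\|\psi_+\|\le1$, it follows that $|A|\le C(1+Mh^b)$.

Let $\zeta(\xi)=(1-\chi(\xi)-\chi(-\xi))/(|\xi|^a-1)$. The equation implies
\begin{equation}\label{two}
(hD-1)\psi_+=-(\chi q_0)(hD)X\psi,\qquad\psi-\psi_+-\overline{\psi_+}=-\zeta(hD)X\psi .
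\end{equation}
The first right side is $O(Mh^b)$ for $x=O(h)$. With \eqref{outer}, this gives $|\psi_+|\le C(1+Mh^b)$ on $[-\ell,\ell]$. Hence $[\psi_+]\le C(1+Mh^b)$.

The function $\zeta$ is a symbol of order $-a$ at infinity, and $\partial^j(\zeta+1)=O(|\xi|^{a-j})$ near $0$. By dyadic decomposition, $\check\zeta\in L^1$ and $\check\zeta(t)=O(|t|^{-1-a})$ for $|t|\ge1$. So for $R\ge h$,
\[
\int_{-R}^R|\zeta(hD)f|\le C\int_{-2R}^{2R}|f|+CRh^a\int_{|y|>2R}|y|^{-1-a}|f(y)|\,dy\le CR[f].
\]
Since $\|X\psi\|=O(1)$, we have $[X\psi]\le R_0^bM+CR_0^{-1/2}$ for every $R_0>0$. The second identity in \eqref{two} now gives
\[
M\le C(1+R_0^{-1/2})+C(h^b+R_0^b)M.
\]
Taking $R_0$ small, we conclude that
\begin{equation}\label{bound}
M=O(1),\qquad A=O(1),\qquad A_0=A+o(1).
\end{equation}
The last relation follows from \eqref{crude} and \eqref{outer} at $x=h$, and the first identity in \eqref{two}.

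\emph{Step 2: the mass near $x=0$.} Let $\rho_0\in C_c^\infty(-\ell,\ell)$ be real, even and equal to $1$ near $0$. We claim that
\begin{equation}\label{mass}
\int\rho_0|\psi_+|^2=|A|^2\Big(2\int_0^\ell\rho_0\,p^{1-a}+\wp(h)\Big)+o(h^\gamma).
\end{equation}
If $b$ is even, Lemma \ref{wkb} gives $\psi_+=AW+O(h^{N-2})$ on $[-\ell,\ell]$, and the claim follows.

Otherwise $b\ge\gamma$. Let $H_0=\phi-x$. For $m\ge1$, let $H_m$ be the primitive of $k_m$ which vanishes at $0$ if $m\le b+1$, and at $x_0$ otherwise. This makes sense for $m=b+1$, because then $\binom bm=0$ and $k_m=O(x^{b-1})$. We have
\begin{equation}\label{Wform}
W=e^{\wp(h)}\exp\Big(\frac{ix}h+i\sum_{m<N}h^{m-1}H_m\Big),\qquad H_m(x)\underset{x\to0}=(g_m+o(1))x^{b+1-m},
\end{equation}
where the $g_m$ are constants, and $g_m=0$ if $m=b+1$. Expanding the exponential on $[h,\ell]$ gives
\[
|W|^2=|e^{\wp(h)}|^2p^{1-a}\Big(1+\sum_{1\le j<b+1}h^jf_j(x)+O(h^{b+1}/x)\Big),\qquad f_j=O(x^{b-j}).
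\]
Each $f_j$ is integrable at $0$, and $h^j\int_0^h|f_j|=O(h^{b+1})$. On $[0,h]$, \eqref{two} gives $|\psi_+|^2=|Ae^{\wp(h)}|^2+O(h^b)$. Together with \eqref{outer}, this proves \eqref{mass} with remainder $O(h^{b+1}\log(1/h))$.

\emph{Step 3: normalization.} Apply stationary phase to the Fourier transform of \eqref{real}, cut off near $x_0$. The critical point is $x=\tilde p(\xi)$. At this point
\[
\phi(x)-x\xi=\phi(1)-\tilde\phi(\xi),\qquad\phi''(x)=-\frac{bx^{b-1}}{a\xi^{a-1}} .
\]
Near $\xi_0$, the result multiplied by $i^\sigma$ is the negative frequency part of $\tilde\psi$, which is $\overline{\tilde A\tilde W}+O(h^{N-2})$. Hence
\begin{equation}\label{link}
\overline{\tilde A}=i^\sigma\sqrt{a/b}\;A\exp\Big(\frac{i\phi(1)}h-\frac{i\pi}4+\wp(h)\Big)+O(h^{N-2}).
\end{equation}
Consider the operator
\[
\CR=1-\sum_\pm\chi(\pm hD)\rho_0(x)\chi(\pm hD)-\sum_\pm\chi(\pm x)\rho_0(hD)\chi(\pm x).
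\]
Then
\[
1=2\int\rho_0|\psi_+|^2+2\int\rho_0|\tilde\psi_+|^2+\langle\CR\psi,\psi\rangle .
\]
The symbol of $\CR$ has an expansion in powers of $h$ which vanishes near the four points where $\Sigma$ meets the axes. Split it into a part supported away from $\Sigma$ and a part compactly supported in
\[
\big\{0<|x|<1,\ \big||\xi|/p(|x|)-1\big|<\delta\big\}.
\]
The first part contributes $O(h^{2\gamma})$, by Lemma \ref{ell}(c). By \eqref{real} and the symmetries of $\psi$, the second contributes $|A|^2$ times an expansion in powers of $h$, up to $O(h^{N-2})$. The leading coefficient is the integral of its principal symbol against $\mathfrak l$.

Adding \eqref{mass} and its analogue for $\tilde\psi$, and using \eqref{link}, we find
\[
1=|A|^2\big(\mathfrak l(\Sigma)+\wp(h)\big)+o(h^\gamma).
\]
This is \eqref{Z}. By \eqref{real}, every semiclassical measure of $\psi$ equals $(b/4B)\mathfrak l$ off the axes. This accounts for all the mass.

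\emph{Step 4: the phase at $x=0$.} We claim that
\begin{equation}\label{phase}
\arg A=\frac{\sigma\pi}2+\wp(h)+(-1)^\sigma t_{a,b}h^b+o(h^\gamma)\pmod\pi .
\end{equation}
For even $b$ this follows from $A_0=AW(0)+O(h^{N-2})$.

Otherwise, set $x=hy$. The function $(X\psi)(hy)$ tends to $0$ in $L^1_{\rm loc}$, and $[X\psi]=O(1)$. By \eqref{two} and the decay of $\check\zeta$,
\[
\psi(hy)-A_0\big(e^{iy}+(-1)^\sigma e^{-iy}\big)\to0\quad\text{in }L^1_{\rm loc}.
\]
Since $M=O(1)$, this also holds in $L^1(\langle y\rangle^{-2}dy)$. Let $\CK$ be the Schwartz function with Fourier transform $(\chi q_0)(1+\xi)$, and put
\[
J_1=\CK*|y|^b,\qquad J_2=\CK*(|y|^be^{-2iy}).
\]
Integrating the first identity in \eqref{two} gives, for fixed $y\ge1$,
\[
e^{-iy}\psi_+(hy)=A_0\Big(1-ih^b\int_0^y\big(J_1+(-1)^\sigma J_2\big)\Big)+o(h^b).
\]
By \eqref{outer} and \eqref{Wform}, the same quantity equals
\[
Ae^{\wp(h)}\Big(1+ih^b\sum_mg_my^{b+1-m}\Big)+o(h^b)+O(h^by^{-2}).
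\]
By Step 3, $|A_0|\asymp1$. Comparing the two expressions, we get
\begin{equation}\label{match}
\frac i{h^b}\Big(\frac{Ae^{\wp(h)}}{A_0}-1\Big)=\sum_mg_my^{b+1-m}+\int_0^y\big(J_1+(-1)^\sigma J_2\big)+o(1)+O(y^{-2}).
\end{equation}

We now examine the two integrals. Away from $0$, the Fourier transform of $|y|^b$ is $-2\Gamma(b+1)\sin(\pi b/2)|\xi|^{-b-1}$. So $J_2$ is a Schwartz function. Since $J_2(-y)=\overline{J_2(y)}$ and $q_0(1)=1/a$, the number $j_2=\int_0^\infty J_2$ satisfies
\[
\Re j_2=\frac12\int_\R J_2=-t_{a,b}.
\]
Next,
\[
(b+1)\int_0^yJ_1=\int\CK(t)(y-t)|y-t|^b\,dt+\int\CK(t)\,t|t|^b\,dt .
\]
The first term has an expansion in the powers $y^{b+1-m}$ as $y\to\infty$. The second is purely imaginary, because $\Re\CK$ is even. So the constant term $j_1$ in the expansion of $\int_0^yJ_1$ is purely imaginary unless $b$ is an integer.

Let $h\to0$ and then $y\to\infty$ in \eqref{match}. The left side does not depend on $y$, so the growing powers cancel. The sum over $m$ has no constant term. Hence the left side tends to $j_1+(-1)^\sigma j_2$. This proves \eqref{phase}, the term $h^b\Re j_1$ being absorbed in $\wp(h)$ when $b$ is an integer.

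\emph{Step 5: quantization.} Insert \eqref{phase} and its analogue for $\tilde A$ in \eqref{link}. We obtain \eqref{BS}, with $n$ replaced on the right by an integer $n'\equiv\sigma\pmod2$. It remains to show that $n'=n$.

Let $(a,b)$ vary in a small neighbourhood of any given pair. The cutoffs and $N$ can be kept fixed. Lemma \ref{ell}(a), the estimates \eqref{real}, \eqref{crude}, \eqref{outer}, \eqref{bound}, and the leading term of \eqref{link} are then uniform. None of them distinguishes even exponents. They suffice, as in Step 3, to give $|A|^2=b/4B+o(1)$. With \eqref{bound} and \eqref{link}, this shows that
\[
\operatorname{dist}(\nu_n,\mathbb Z+\tfrac12)\to0\quad\text{locally uniformly in }(a,b).
\]
Here $h\to0$ locally uniformly, by comparison with smaller exponents.

Each $E_n$ is continuous in $(a,b)$. Upper semicontinuity follows from the min-max principle with Schwartz test functions. Lower semicontinuity follows from the $L^2$ compactness of the first $n+1$ eigenfunctions and Fatou's lemma. So for large $n$, the integer nearest to $\nu_n-\frac12$ is constant along the segment from $(a,b)$ to $(2,2)$. At $(2,2)$ we have $\nu_n=n+\frac12$. Thus $n'=n$. Finally $\nu_{n+1}-\nu_n\to1$, which proves simplicity.
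\end{proof}

\subsection{Estimates on the norm of the dilated eigenfunctions}
For $g\in C_c^\infty$ and fixed $t$, we have
\[
e^{itS}\Op g=U(ht)\Op g=\Op(e^{itx\xi}g)+O(h).
\]
Suppose a normalized sequence has a semiclassical measure of mass $1$. By L\'evy's theorem, its spectral measures for $S$ converge weakly to the image of that measure under $x\xi$.

The maximum of $x\xi$ on $\Sigma$ is $s_0$, attained only at $\pm(x_0,\xi_0)$. By Proposition \ref{sa}, $\mathfrak s_h([s,\infty))$ is bounded below for each $s<s_0$. So for such $s$, small $h$ and all $\alpha\ge0$,
\begin{equation}\label{tilt}
\|\mathbf 1_{S\ge s}u_\alpha\|\ge C_s^{-1}e^{\alpha s/h},\qquad\|\mathbf 1_{S<s}u_\alpha\|\le e^{\alpha s/h}.
\end{equation}

Fix $\theta_*\in[0,\pi]$. We choose an interval $I$ and a smooth cutoff $0\le\rho\le1$ supported in $I$ as follows.
\begin{itemize}
\item If $\theta_*<\pi$, then $I$ is a small compact interval centred at $x_{\theta_*/(a+b)}$, and $\rho=1$ near that point.
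\item If $\theta_*=\pi$, then $I=[R,\infty)$ with $R$ large, and $\rho=1$ on $[2R,\infty)$.
\end{itemize}
We take $\theta\in[0,\pi)$ in a sufficiently small neighbourhood of $\theta_*$. By \eqref{romega}, Lemma \ref{wkb} applies on $I$, and $r\asymp x^{b/a}$ there. For $m\ge2$, the function $k_m=O(|z|^{-1}|zp|^{1-m})$ is integrable at infinity. Hence, uniformly on $I$,
\begin{equation}\label{modw}
|w_\alpha|^2=r^{1-a}e^{2\Phi_\alpha/h}(1+O(h)),\qquad\Phi_\alpha(x)=-\Im\phi(e^{-i\alpha}x).
\end{equation}
Taking imaginary parts in \eqref{romega} gives
\begin{equation}\label{dPhi}
\Phi_\alpha'(x)=-r\sin\omega=-\frac{\sin\omega}{\sin a\omega}\,r^{1-a}\,(x^b-x_\alpha^b)\sin\theta .
\end{equation}
So $\Phi_\alpha$ increases up to $x_\alpha$ and then decreases. At $x_\alpha$ we have $\partial_\alpha\Phi_\alpha=\Re(zp)=s(\theta)$. Integrating in $\alpha$,
\begin{equation}\label{max}
\Phi_\alpha(x_\alpha)=\frac{B\,c(\theta)}{\pi(a+b)},\qquad\frac2h\Phi_\alpha(x_\alpha)=c(\theta)\nu_n .
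\end{equation}

\begin{lemma}\label{loc}
If $\theta_*>0$, then $\|u_\alpha\|^2=2\|\rho v_\alpha\|^2(1+O(h^\infty))$. If $\theta_*=0$, then $\|u_\alpha\|\le C\|\rho v_\alpha\|$. In this case we also have $\|u_\alpha\|^2=2\|\rho v_\alpha\|^2(1+o(1))$ when $\theta\to0$ and $\theta/h\to\infty$.
\end{lemma}

\begin{proof}
Let $\theta_*>0$. The symbol $g=\rho(|x|)\chi(|\xi|/r)$, with $r$ evaluated at $|x|$, is bounded in $S(1)$ and vanishes near the axes. We have
\[
e^{-ia\alpha}(P_\alpha(x,\xi)-1)=|\xi|^a-r^ae^{ia\omega}.
\]
If $|x|\in I$ and $\big||\xi|/r-1\big|\ge\delta$, the modulus of this number is at least $\big||\xi|^a-r^a\big|\ge\mathbf m/C$. If $|x|\in\operatorname{supp}(1-\rho)$, its imaginary part $\sin a\alpha-|x|^b\sin\theta$ has modulus at least $\langle x\rangle^b/C$. Since also $|P_\alpha(x,\xi)-1|\ge|\xi|^a-|x|^b-1$, the lower bound $\mathbf m/C$ holds again. So Lemma \ref{ell}(b) gives, in $L^2(0,\infty)$,
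\[
u_\alpha=\rho v_\alpha+\Op(g_-)u_\alpha+O(h^\infty)\|u_\alpha\|,\qquad g_-=\rho(x)\chi(-\xi/r).
\]

We show that the second term is negligible. We have $\Op(g_-)f(x)=\rho(x)\langle f,e_x\rangle$, where $e_x(y)=(r/h)\check\chi((x-y)r/h)$. A unitary dilation, which commutes with $S$, turns $e_x$ into
\[
x^{-1/2}|\varepsilon|^{-1}\check\chi\big((1-y)/|\varepsilon|\big).
\]
Up to $O(|\varepsilon|^\infty)$ in $L^2$, we may cut this function off to $y\in(1/2,2)$. The operator $S/h$ is diagonalized by the Mellin transform $\int_0^\infty y^{-1/2-it}f(y)dy$. For our function, the phase of this integral has $y$-derivative $-(t/y+\xi/|\varepsilon|)$, with $\xi\in\operatorname{supp}\chi$. For $t\ge0$, integration by parts bounds the transform by $O((t+1/|\varepsilon|)^{-\infty})$.

Hence $\|\mathbf 1_{S\ge0}e_x\|=O((h/x)^\infty)$ on $I$, and $\Op(g_-)\mathbf 1_{S\ge0}=O(h^\infty)$. On the other hand $\Op(g_-)$ is bounded, and $\|\mathbf 1_{S<0}u_\alpha\|\le1=O(h^\infty)\|u_\alpha\|$ by \eqref{tilt}. The first assertion follows by parity.

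Let now $\theta_*=0$. Consider any sequence with $h\to0$ and $\theta\to0$ along which $u_\alpha/\|u_\alpha\|$ has a semiclassical measure $\mathfrak m$. By Lemma \ref{ell}(a), $\mathfrak m$ is a probability measure on $\Sigma$. By parity, it is invariant under $(x,\xi)\mapsto-(x,\xi)$. By \eqref{tilt}, it gives positive mass to $\{x\xi\ge s\}$ for each $s<s_0$. Therefore
\[
\|\rho v_\alpha\|^2/\|u_\alpha\|^2\to\int\rho(x)^2\chi(\xi/p(x))^2\,d\mathfrak m>0 .
\]
Arguing by contradiction, we obtain the asserted bound for small $\theta$ and $h$. If $\theta/h\to\infty$, then \eqref{tilt}, used with two different values of $s$, shows that $\mathfrak m$ is carried by $\{x\xi=s_0\}$. The limit above is then $1/2$.
\end{proof}

The next proposition carries the normalization from $\alpha=0$ to every angle.

\begin{proposition}\label{transport}
If $\theta_*\in(0,\pi]$, then uniformly for $\theta$ near $\theta_*$,
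\begin{equation}\label{key}
\kappa_n(\theta)=\frac{bZ_n}{2B}\big(1+O(h^{N-2})\big)\int_I\rho^2|w_\alpha|^2dx .
\end{equation}
If $\theta_*=0$, this holds with error $o(1)$ when $\theta\to0$ and $\theta/h\to\infty$.
\end{proposition}

\begin{proof}
Let $\theta_*\in[0,\pi]$ be arbitrary, and put $A(\alpha)=F(x_\alpha,\alpha)$. On $I$ we have $|\varepsilon|\le Ch/x$ and $\CM\le C|\varepsilon|^{-1/2}\|u_\alpha\|$. So \eqref{gradF} gives
\begin{equation}\label{grad2}
|\partial_xF|+|\partial_\alpha F|\le C(h/x)^{N-2}\|u_\alpha\|/|w_\alpha(x)| .
\end{equation}
For $y\in I\setminus\{x_\alpha\}$, let $I_y$ be the part of $I$ separated from $x_\alpha$ by $y$. We claim that
\begin{equation}\label{tail}
\|w_\alpha\|_{L^2(I_y)}\le Cy^{d}|w_\alpha(y)|,
\end{equation}
with $d$ depending only on $a,b$. If $I$ is compact, this follows from \eqref{modw} and the monotonicity of $\Phi_\alpha$. If $\theta_*=\pi$, the same argument handles $I_y\cap(0,2y]$. For $x\ge2y>2x_\alpha$, we use \eqref{dPhi} and $\sin\theta\asymp x_\alpha^{-b}$ to get $\Phi_\alpha'(x)\le-y^{-b}/C$. This handles the rest of $I_y$.

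By Minkowski's inequality, \eqref{grad2} and \eqref{tail}, and since $N$ is large,
\begin{equation}\label{approx}
\|v_\alpha-A(\alpha)w_\alpha\|_{L^2(I)}\le\int_I|\partial_xF(y,\alpha)|\,\|w_\alpha\|_{L^2(I_y)}\,dy\le Ch^{N-2}\|u_\alpha\| .
\end{equation}
Combine this with Lemma \ref{loc}, and let $y\to x_\alpha$ from both sides in \eqref{tail}. We obtain
\[
\|u_\alpha\|\le C|A(\alpha)|\,\|w_\alpha\|_{L^2(I)}\le Cx_\alpha^d\,|A(\alpha)w_\alpha(x_\alpha)| .
\]
Insert this bound in \eqref{grad2} at $x=x_\alpha$. Since $|dx_\alpha/d\alpha|\le Cx_\alpha^{1+b}$, it follows that
\[
|A'(\alpha)|\le Ch^{N-2}|A(\alpha)| .
\]
The function $A(\alpha)$ does not depend on $\theta_*$, and finitely many of our neighbourhoods cover $[0,\pi]$. So the last inequality holds for all $\theta\in[0,\pi)$. By Gronwall's lemma, $A(\alpha)=A(1+O(h^{N-2}))$ uniformly. The proposition now follows from \eqref{kappa}, Lemma \ref{loc}, \eqref{approx} and the definition of $Z_n$.
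\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $0<\theta_*<\pi$. On $I$, the factor $1+O(h)$ in \eqref{modw} is a smooth function of $(x,\alpha,h)$. By \eqref{dPhi},
\[
\Phi_\alpha''(x_\alpha)=-\frac ba\,\xi_\alpha^{1-a}x_\alpha^{b-1}\sin\theta<0 .
\]
Laplace's method therefore applies to \eqref{key}. The exponential factor is given by \eqref{max}, and the leading coefficient is
\begin{equation}\label{lead}
\frac b{2B}\,\xi_\alpha^{1-a}\Big(\frac{\pi h}{|\Phi_\alpha''(x_\alpha)|}\Big)^{1/2}=\frac{K(\theta)}{\sqrt{\nu_n}} .
\end{equation}
Since $N$ is arbitrary and $Z_n$ does not depend on it, this proves (ii).

Substituting $h=2B/(\pi(a+b)\nu_n)$ in Proposition \ref{sa} and iterating, we get $Z_n=1+\wp(1/n)+o(n^{-\gamma})$ and
\[
\nu_n=n+\tfrac12+\wp(1/n)-(-1)^n\big(\tau_{a,b}n^{-b}+\tau_{b,a}n^{-a}\big)+o(n^{-\gamma}).
\]
Inserting these in (ii) gives the formula in (i).

If both exponents are even, $\gamma$ is arbitrary and \eqref{henry} follows. Otherwise, take for $\gamma$ the smallest exponent which is not an even integer. The coefficient of $(-1)^nn^{-\gamma}$ is then $-c(\theta)$ times $\tau_{a,b}$, $\tau_{b,a}$ or $2\tau_{a,a}$, according as $\gamma$ equals $b$, $a$ or both. It is nonzero, so \eqref{henry} fails.\qed

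\subsection{Proof of Theorem \ref{uniform}}
It suffices to prove the formula along sequences $\theta=\theta_n\to\theta_*\in[0,\pi]$, and we may pass to subsequences. If $0<\theta_*<\pi$, then $t,\Lambda\to\infty$ and Theorem \ref{main} applies.

\emph{The case $\theta_*=0$.} Here $\Lambda\to\infty$, and $t=2\alpha/h$. Suppose first that $t\to\infty$. By \eqref{dPhi}, the functions $(\Phi_\alpha-\Phi_\alpha(x_\alpha))/\sin\theta$ converge in $C^\infty(I)$ to a function with a unique, nondegenerate maximum at $x_0$. Laplace's method in \eqref{key}, with large parameter $\sin\theta/h$, gives \eqref{lead} again. This is the required formula.

Suppose next that $t\to t_*<\infty$. The spectral measure of $S$ for $u_\alpha/\|u_\alpha\|$ is $\kappa_n^{-1}e^{ts}d\mathfrak s_h(s)$. By the proof of Lemma \ref{loc}, its weak limits are probability measures on $[-s_0,s_0]$. Test it against a compactly supported continuous function equal to $1$ on this interval. By Proposition \ref{sa},
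\[
\kappa_n(\theta_n)\to\frac b{4B}\int_\Sigma e^{t_*x\xi}\,d\mathfrak l=\CL(t_*).
\]
This proves (i). It agrees with the stated formula, because $c(\theta)\nu_n-s_0t\to0$ and
\[
\frac{K(\theta)^2}{\nu_n}=(1+o(1))\frac{\pi(a+b)s_0}{2B^2t}.
\]

\emph{The case $\theta_*=\pi$.} Here $t\to\infty$, $x_\alpha^b/\xi_\alpha^a\to1$ and $\Lambda\asymp(\pi-\theta)^{1-\mu}/h$. The function $\CJ$ is positive and continuous, and $\CJ(\Lambda)\sim\sqrt{2\pi/\Lambda}$ at infinity. If $\mu\ge1$, then $\Lambda\to\infty$. If $\mu<1$, then as $y\to0$ we have $G(y)\to\infty$ and $y^{\mu-2}\sim-G'(y)$. Moreover $y^{\mu-2}$ is integrable at infinity, so
\begin{equation}\label{J0}
\CJ(\Lambda)\sim1/\Lambda\qquad(\Lambda\to0).
\end{equation}
In both cases $\CJ(\Lambda')/\CJ(\Lambda)\to1$ as $\Lambda'/\Lambda\to1$, uniformly over the values of $\Lambda$ which occur.

Let $\delta_1>0$, and choose $R$ large in terms of $\delta_1$. On $I$ we have $r^a=x^b(1+O(R^{-b}))$ and $\omega=O(R^{-b}+\pi-\theta)$. Put $y=(x/x_\alpha)^b$. For large $n$, using \eqref{dPhi}, we get on $I$
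\begin{gather*}
r^{1-a}dx=(1+O(\delta_1))\,b^{-1}s(\theta)\,\xi_\alpha^{-a}\,y^{\mu-2}dy,\\
\frac2h\big(\Phi_\alpha(x_\alpha)-\Phi_\alpha(x)\big)=(1+O(\delta_1))\,\Lambda G(y).
\end{gather*}
Thus \eqref{key} is bounded above and below in terms of the integrals $\int\rho^2y^{\mu-2}e^{-\Lambda'G}dy$, with $\Lambda'=(1\pm C\delta_1)\Lambda$.

In these integrals the cutoff can be removed. Indeed $\rho=1$ for $y\ge y_1=(2R/x_\alpha)^b\asymp\pi-\theta$. On $(0,2y_1)$ we have $y^{\mu-2}\asymp-G'(y)$, and
\[
\Lambda'\big(G(y_1)-G(2y_1)\big)\asymp\Lambda y_1^{\mu-1}\asymp1/h.
\]
So the integral of $y^{\mu-2}e^{-\Lambda'G}$ over $(0,y_1)$ is exponentially small compared with that over $(y_1,2y_1)$. Letting $n\to\infty$ and then $\delta_1\to0$, we find
\[
\kappa_n(\theta)=(1+o(1))\,\frac{s(\theta)}{2B\xi_\alpha^a}\,\CJ(\Lambda)\,e^{c(\theta)\nu_n}
=(1+o(1))\,\frac{K(\theta)}{\sqrt{\nu_n}}\,\CT_\pi(\Lambda)\,e^{c(\theta)\nu_n}.
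\]
This completes the proof of the uniform formula.

Finally, fix a large $n$ and let $\theta\to\pi$. Then $s(\theta)\asymp(\pi-\theta)^{-\mu}$. If $\mu\ge1$, we have $c(\theta)\to\infty$ while the other factors stay bounded below, which gives (ii). If $\mu<1$, then $c(\pi)<\infty$ and $\Lambda\to0$. By \eqref{J0},
\[
\frac{K(\theta)}{\sqrt{\nu_n}}\CT_\pi(\Lambda)\to\frac1{2\pi\mu\,\nu_n\sin(\pi a/(a+b))}.
\]
Since $\kappa_n$ is increasing on $[0,\pi)$ and $\nu_n=n+\frac12+o(1)$, this gives (iii).\qed

\section{Expansion of the semigroup}\label{sec3}
We prove Corollary \ref{semi}. By Theorem \ref{main}(ii),
\[
\|e^{-t\lambda_n}\Pi_{\lambda_n}\|\asymp n^{-1/2}\exp\Big(c(\theta)\nu_n-t\cos(a\alpha)\Big(\frac{\pi(a+b)\nu_n}{2B}\Big)^{1/\mu}\Big).
\]
The criterion for normal convergence follows, including divergence at the threshold when $\mu=1$.

Assume that the criterion holds, and let the angle $\vartheta$ be complex. The operator $\CA(a,b,\vartheta)$ is unitarily equivalent to $e^{-a\Im\vartheta/(a+b)}\CA(a,b,\Re\vartheta)$, so its instability indices are $\kappa_n(\Re\vartheta)$. These increase with $|\Re\vartheta|$, and the criterion is an open condition. Hence the series converges normally and uniformly for $\vartheta$ in a connected complex neighbourhood of $[0,\theta]$.

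Its sum and $e^{-t\CA(a,b,\vartheta)}$ are both holomorphic there \cite[Chapter IX]{Kato}. For small imaginary $\vartheta$ the operator is selfadjoint, and they coincide by the spectral theorem. They therefore coincide at $\vartheta=\theta$.\qed

\end{document}
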